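\documentclass[11pt]{amsart}
\usepackage{mathrsfs,amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Const}{Const}
\newcommand{\Oo}{{\mathscr O}^{(1)}}
\newcommand{\Sy}{{\mathscr S}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\gen}[1]{\langle #1\rangle_{\Sy}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\bt}{\bar t}

\title[Generation above the permutations]{Generated monoids and minimal clones above the permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 08A40; secondary 20M20, 03E05, 03E15}
\keywords{clone lattice, minimal clones, transformation monoids, kernel sequence, stationary sets, analytic sets}

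\begin{document}

\begin{abstract}
Machida and Pinsker characterized, by eleven conditions, the functions which generate an atom in the lattice of clones containing all permutations of an infinite set. We find, for an arbitrary unary function, all atoms below the clone it generates with the permutations. We derive this from a description of the monoid generated by the permutations and any set of functions satisfying just four of the eleven conditions. In particular, all joins of atoms are described. For arbitrary generators no description of the same kind exists: on a countable set, the generation relation is complete analytic.
\end{abstract}

\maketitle

\section{The problem and the results}

Fix an infinite set $X$ and write $\kappa=|X|$. A \emph{clone} is a set of finitary operations on $X$ which contains the projections and is closed under composition. Let $\Oo$ be the monoid of unary operations and $\Sy$ the group of permutations. For $\F\subseteq\Oo$, let $\gen\F$ be the monoid generated by $\F\cup\Sy$.

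The dual atoms of the interval $[\Sy,\Oo]$ of monoids were found by Gavrilov \cite{Gav} for countable $X$ and by Pinsker \cite{PinMax} in general. The pairs of functions generating $\Oo$ over $\Sy$ are known from \cite{HRH,EMP}, and the monoids of injections from \cite{Mes,DG}. Pinsker \cite{PinNum} raised the question of describing the whole interval and computed its cardinality; see \cite{GP} for a survey. Machida and Pinsker \cite{MP} showed that the clones minimal above $\Sy$ are essentially unary, so that they are the atoms of $[\Sy,\Oo]$. We call these atoms \emph{minimal monoids}. One of them is the monoid $\Const$ of permutations and constants. The main theorem of \cite{MP} lists eleven conditions which together characterize the nonconstant $f$ for which $\gen f$ is minimal, and a second theorem there describes $\gen f$ for such $f$.

We go beyond this in two ways. Theorem~\ref{thm:gen} describes $\gen\F$ for every set $\F$ of functions satisfying four of the eleven conditions. Theorem~\ref{thm:atoms} lists the minimal monoids contained in $\gen f$, with no hypothesis on $f$. Both hold on every infinite set. The classification in \cite{MP} is not used in their proofs and is recovered from them in a different form. One would like to remove the four remaining conditions from Theorem~\ref{thm:gen}. Theorem~\ref{thm:wild} shows that no criterion of the same kind can do so.

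\begin{defn}
The \emph{classes} of $f\in\Oo$ are the classes of its kernel. As in \cite{MP}, the \emph{kernel sequence} $s_f(\xi)$ counts the classes of size $\xi$, the cardinals $\mu_f$ and $\eps_f$ are the minimum and the supremum of the class sizes, and $\nu_f=|X\sm f[X]|$ is the \emph{defect}. For a set $I$ of cardinals put $s_f(I)=\sum_{\xi\in I}s_f(\xi)$. Let $t_f(\xi)$ be the number of classes of size at least $\xi$, and $m_f(\xi)$ the number of points in these classes. Let $\Theta$ consist of $1$, $2$ and the infinite regular cardinals.
\end{defn}

\begin{defn}
A function $f\in\Oo$ is \emph{tame} if
\begin{enumerate}
\item[(T1)] $\mu_f$ is $1$ or infinite, and $s_f(\mu_f)=\kappa$;
\item[(T2)] if $\mu_f$ is finite, then $\nu_f$ is zero or infinite and $s_f([2,\aleph_0))\le\nu_f$.
\end{enumerate}
\end{defn}

Together these are the conditions ($\mu$), ($\sigma$), ($\nu$) and (n) of \cite{MP}. They put no restriction on the infinite classes of size greater than $\mu_f$.

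\begin{defn}
Given $f_1,\dots,f_n$ and $g$, put
\[
\delta_i=\sum_{j>i}\nu_{f_j},\qquad \delta=\delta_0,\qquad
s=\sum_{i=1}^n s_{f_i},\qquad \ell(\xi)=\min_{\zeta<\xi}s((\zeta,\xi)).
\]
A size $\xi$ is \emph{strong} for a function $h$ if $\xi\cdot s_h(\xi)>\delta$, and \emph{weak} otherwise. Let $t_i'(\xi)$ be the number of classes of $f_i$ whose size is strong for $f_i$ and at least $\xi$. Let $D$ be the set of sizes $\xi$ which are strong for $g$ and satisfy $s_g(\xi)>s(\xi)$.
\end{defn}

To \emph{pack} a family of sets into the classes of $g$ is to map its disjoint union injectively into $X$ so that each member goes into a single class.

\begin{thm}\label{thm:gen}
Let $\F$ be any set of tame functions and let $g\in\Oo\sm\Sy$. Then $g\in\gen\F$ if and only if there are $n\ge1$ and $f_1,\dots,f_n\in\F$, repetitions allowed, such that the following hold for all $1\le i\le n$.
\begin{enumerate}
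\item[(def)] $\nu_{f_i}\le\nu_g+\sum_{j<i}m_{f_j}(\aleph_0)$. Moreover, there is $p$ such that $\nu_g\le\nu_{f_p}$ and $\mu_{f_j}\le\nu_{f_p}$ for all $j<p$.
\item[(pack)] $\mu_{f_i}\cdot s_g([1,\mu_{f_i}))\le\delta_i$, and $m_{f_i}(\xi)\le m_g(\xi)+\delta_i$ for all $\xi$. If $\delta_i=0$ and $m_g(\xi)$ is finite, the classes of $f_i$ of size $\ge\xi$ can be packed into the classes of $g$.
\item[(merge)] For each $\vt\in\Theta$ there is a set of at most $\sum_{j<i}t_{f_j}(\vt)$ classes of $g$, all of size $\ge\vt$, which has a member of size $\ge\xi$ for every infinite $\xi$ with $t_i'(\xi)>t_g(\xi)$ and $t_i'(\xi)\ge\vt$.
\item[(cut)] $s_g([\vt,\delta])\le s([\vt,\delta])$ for all $\vt\in\Theta$, and\\ $\min_{k<\aleph_0}s_g([k,\delta])\le\min_{k<\aleph_0}s([k,\delta])$.
\item[(lad)] Every $\xi\in D$ is singular and satisfies $s_g(\xi)\le\ell(\xi)$.
\item[(stat)] For each cardinal $\eta$ of uncountable cofinality, the set\\ $\{\xi\in D\cap\eta:\ell(\xi)<\cf\eta\}$ is not stationary in $\eta$.
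\end{enumerate}
\end{thm}

The first condition controls the defect. The next two say that $g$ has room for the classes of the generators, and the last three that the generators supply the classes of $g$. Every minimal monoid except $\Const$ has a tame generator, and adjoining the constants to a monoid adds nothing else. So the theorem describes all joins of minimal monoids.

\begin{cor}\label{cor:one}
Let $f$ be tame and $g\notin\Sy$, and put $\delta=\nu_f$. Then $g\in\gen f$ if and only if
\begin{enumerate}
\item $\nu_g=\nu_f$, $\mu_g\ge\mu_f$ and $m_g\ge m_f$;
\item whenever $m_g(\xi)$ is finite, the classes of $f$ of size $\ge\xi$ can be packed into those of $g$;
\item for infinite $\xi$, at most $t_g(\xi)$ classes of $f$ have a strong size $\ge\xi$;
\item {\rm(cut), (lad)} and {\rm(stat)} hold with $s=n\cdot s_f$ for some finite $n\ge1$.
\end{enumerate}
\end{cor}

Condition (stat) is not redundant. Let $\kappa\ge\aleph_{\omega_1}$ and let $f$ be a surjection with $\kappa$ singleton classes and one class of size $\aleph_{\beta+1}$ for each $\beta<\omega_1$. Let $A$ be a set of countable limit ordinals, and let $g$ be a surjection which has in addition one class of size $\aleph_\beta$ for each $\beta\in A$. Then $g\in\gen f$ exactly if $A$ is not stationary.

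\begin{defn}
Let $\theta_f$ be the least infinite regular cardinal exceeding the size of every class of $f$, and put $\bt_f(\xi)=\min\{t_f(\vt):\vt\in\Theta,\ \vt\le\xi\}$.
\end{defn}

\begin{thm}\label{thm:atoms}
Let $f\in\Oo\sm\Sy$ be arbitrary. If $\nu_f=\kappa<\theta_f$, then $\gen f$ contains $\Const$ and no other minimal monoid. Otherwise $\gen f$ contains a minimal monoid if and only if the following hold.
\begin{enumerate}
\item[(A1)] $\eps_f$ is $1$ or infinite.
\item[(A2)] If $\eps_f>\nu_f$, then every nonzero value of $\bt_f$ is infinite.
\item[(A3)] If $0<\nu_f<\aleph_0$, then $t_f(2)=\kappa$.
\item[(A4)] If $t_f(2)>\nu_f$ or $t_f(2)\ge\theta_f$, then $t_f(k)=t_f(2)$ for all finite $k\ge2$.
\item[(A5)] Let $\eta\ge\aleph_0$ be a regular limit cardinal and $\lambda=\min_{\zeta<\eta}t_f(\zeta)$. If $\lambda>\nu_f$ or $\lambda=\kappa$, then $t_f(\eta)=\lambda$.
\end{enumerate}
In that case there is a largest $\mu$ with $\bt_f(\mu)=\kappa$. Put
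\[
s_f^*(\xi)=\begin{cases}
\bt_f(\xi)&\text{if }\xi\cdot\bt_f(\xi)>\nu_f\text{ and }\bt_f(\xi^+)<\bt_f(\xi),\\
\bt_f(\xi)&\text{if }\xi\ge\mu\text{ and }\theta_f\le\bt_f(\xi)\le\nu_f,\\
1&\text{if }\xi=\eps_f\le\nu_f\text{ and }0<\bt_f(\xi)<\theta_f,\\
0&\text{otherwise.}
\end{cases}
\]
The minimal monoids contained in $\gen f$ are exactly the $\gen g$ with $s_g=s_f^*$ and $\nu_g=\nu_f+k$, where $k\ge0$ is finite and, for each $1\le j\le k$, the $j$ smallest classes of $f$ have fewer than $\nu_f+j$ points in total. These functions $g$ are tame.
\end{thm}

In particular, $\gen f$ contains at most one minimal monoid if $\nu_f$ is zero or infinite. Write $f^*$ for a function with kernel sequence $s_f^*$ and defect $\nu_f$. A nonconstant $f$ generates a minimal monoid exactly if $f^*$ is defined and $f\in\gen{f^*}$, which is decided by Corollary~\ref{cor:one}. This is the question answered in \cite{MP}.

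\begin{cor}\label{cor:count}
For countable $X$, a clone containing $\Sy$ contains a clone minimal above $\Sy$ if and only if it contains an injection of infinite defect, a unary function with an infinite class and infinite defect, or a unary function with infinitely many infinite classes.
\end{cor}

For countable $X$ give $\Oo$ the product topology. Any criterion built by countable conjunctions and disjunctions from conditions on values of kernel sequences and defects defines a Borel relation.

\begin{thm}\label{thm:wild}
For countable $X$, the set $\{(f,g):g\in\gen f\}$ is complete analytic, and hence not Borel. This remains so if $f$ is required to satisfy either one of {\rm(T1)} and {\rm(T2)}. If both are required, the set is Borel.
\end{thm}

\subsection{Conventions}
Regular and singular cardinals are infinite, and intervals are intervals of cardinals. For a family $P$ of nonempty sets, $s_P$, $t_P$ and $\ell_P$ are defined in the same way as $s_f$, $t_f$ and $\ell$. A \emph{ladder} to a singular $\xi$ is a family of $\cf\xi$ sets whose sizes are below $\xi$ and cofinal in $\xi$.

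We use the following facts without comment. Functions with the same kernel sequence and defect differ only by permutations on either side \cite{PinNum,MP}. A non-increasing function from cardinals to cardinals has finitely many values. If $d$ is zero or infinite, the classes of $f$ whose size $\xi$ satisfies $\xi\cdot s_f(\xi)\le d$ contain at most $d$ points in total.

\subsection{Two tools for the road}
The first lemma is an elementary case of the marriage problem. The role of stationary sets in the second is familiar from transversal theory \cite{ANS}.

\begin{lem}\label{lem:hall}
If $t_P\le t_Q$, there is an injection $\varphi:P\to Q$ with $|A|\le|\varphi(A)|$ for all $A\in P$.
\end{lem}
\begin{proof}
Divide $P$ into finitely many groups according to the value $t_P(|A|)$. List the groups by increasing value, each in its least order type. Every $A$ then has fewer than $t_P(|A|)\le t_Q(|A|)$ predecessors, so $\varphi$ can be defined by recursion.
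\end{proof}

\begin{lem}\label{lem:ladder}
Let $D$ be a set of singular cardinals on which $\ell_P$ is positive, and assume {\rm(stat)} for $D$ and $\ell_P$. Then $P$ contains pairwise disjoint ladders, $\ell_P(\xi)$ of them to each $\xi\in D$.
\end{lem}
\begin{proof}
Note that $\ell_P(\xi)\ge\cf\xi$ for $\xi\in D$. We show by induction on the cardinal $\eta$ that, for all $\zeta<\eta$, the ladders for $D\cap(\zeta,\eta]$ can be found among the sets with size in $(\zeta,\eta]$. Only uncountable limit cardinals $\eta$ need attention. Put $\tau=\cf\eta$. By (stat) there is a continuous increasing sequence $(\eta_i)_{i\le\tau}$ of cardinals from $\zeta$ to $\eta$ such that $\ell_P(\eta_i)\ge\tau$ for all $i$ in the set $C$ of limit indices with $\eta_i\in D$.

Apply the induction hypothesis to each $(\eta_i,\eta_{i+1}]$. Split every ladder obtained into two ladders and keep only one. In each of these intervals the unused sets are now as numerous as all the sets. Hence passing to the unused sets does not change $\ell_P(\eta_i)$ for $i\in C$.

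Enumerate the cardinals $\eta_i$, $i\in C$, as $\xi_j$ with indices $j<\tau$. Well-order the triples $(j,\beta,\gamma)$ with $\beta<\ell_P(\xi_j)$ and $\gamma<\cf\xi_j$ first by their maximum, then lexicographically. Each has fewer than $\ell_P(\xi_j)$ predecessors. So we can recursively choose for it an unused set whose size lies below $\xi_j$ and above the $\gamma$-th term of a fixed cofinal sequence in $\xi_j$. For fixed $j$ and $\beta$ these sets form a ladder.
\end{proof}

\section{Sufficiency of the conditions}

Let $f_1,\dots,f_n$ be tame and assume the conditions of Theorem~\ref{thm:gen}. We build a product from the outermost factor inwards; it is usually much longer than $n$. Two devices come from \cite{MP}: using the defect to cut down classes, and merging classes of cofinal sizes.

\subsection{Small holes do not count}

\begin{lem}\label{lem:finite}
If the first inequality of {\rm(pack)} holds for all $i$ and $g$ has a finite class, then every $\delta_i$ is zero or infinite.
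\end{lem}
\begin{proof}
If $\delta_i>0$, let $j>i$ be the last index with $\nu_{f_j}>0$. Then $\delta_j=0$, so $\mu_{f_j}\le\mu_g$ is finite, and $\nu_{f_j}$ is infinite by (T2).
\end{proof}

Put $d_i=\delta_i$ if $\delta_i\ge\mu_g$, put $d_i=0$ otherwise, and let $d=d_0$. Each $d_i$ is zero or infinite, and $d_i=\delta_i$ if $g$ has a finite class.

The conditions remain true with $d_i$ and $d$ in place of $\delta_i$ and $\delta$. Indeed, let $0<\delta_i<\mu_g$, so that $\mu_g$ is infinite. Then (pack) forces $\mu_{f_i}\le\mu_g$. It also forces $m_{f_i}\le m_g$, because $m_g(\xi)$ is either at least $\mu_g$, or is zero with $\xi>\mu_g$. If $0<\delta<\mu_g$, then $\nu_g<\kappa$ by (def), so $t_g(\xi)=\kappa$ for $\xi\le\mu_g$. All occurring sizes $\ge\mu_g$ are strong in both senses. Thus (merge) and $D$ are unchanged, and (cut) is void.

For the rest of this section we use the conditions in this new form. By (pack), $\mu_{f_l}\le\max(\mu_g,d_l)$. Hence
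\begin{equation}\label{eq:pass}
\text{if $d_i>0$, then $d_i=\nu_{f_j}$ for some $j>i$, and $\mu_{f_l}\le d_i$ for all $l\ge i$.}
\end{equation}

\subsection{The game}
A \emph{position} assigns to every class $Y$ of $g$ a set of \emph{slots} over $Y$. Their number is the \emph{width} $w(Y)$, and we require $1\le w(Y)\le|Y|$. A slot over $Y$ has \emph{capacity} $|Y|$. Let $T(\xi)$ be the number of slots of capacity at least $\xi$. All widths of the \emph{initial} position are $1$, and the \emph{final} position has $w(Y)=|Y|$ for all $Y$.

For each $f_i$ set aside $\kappa$ classes of size $\mu_{f_i}$ as a \emph{reserve}, leaving $\kappa$ others of that size. The classes outside the reserve are the \emph{blocks} of $f_i$; there are $s_{f_i}(\xi)$ blocks of size $\xi$. Blocks of different indices are regarded as distinct.

For $e\in\{d,d_i\}$, an \emph{$(i,e)$-move} is made as follows. Delete at most $e$ points from the blocks of $f_i$, and assign all nonempty remainders injectively to slots. The other slots are \emph{free}. There must be $\kappa$ free slots, unless $e=\nu_g=\kappa$. Replace each occupied slot by the set assigned to it. Replace a free slot by $\mu_{f_i}$ points if its capacity is at least $\mu_{f_i}$, and by one point otherwise. The points obtained are the new slots, and they must form a position.

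All blocks are available afresh in every move. We regard each old slot as surviving as one of the points which replace it. By (pack), the number of slots of capacity below $\mu_{f_i}$, multiplied by $\mu_{f_i}$, is always at most $e$.

\begin{lem}\label{lem:game}
Suppose that the final position can be reached from the initial one as follows. First come finitely many $(i,d)$-moves, in which the indices $1,\dots,n$ all appear and make their first appearances in this order. Then comes one $(i,d_i)$-move for each of $i=1,\dots,n$ in turn. Then $g\in\gen{f_1,\dots,f_n}$.
\end{lem}
\begin{proof}
Let the $r$-th of the $N$ moves use the function $h_r$ and the bound $e_r$. Put
\[
a_r=\nu_g+\sum_{j\le r}m_{h_j}(\aleph_0),\qquad b_N=0,\qquad
b_{r-1}=\begin{cases}\nu_{h_r}+b_r&\text{if }\mu_{h_r}\le b_r,\\ \nu_{h_r}&\text{otherwise,}\end{cases}
\]
and $z_r=\min(a_r,b_r)$. By (def) and the order of first appearances, $\nu_{h_r}\le a_{r-1}$ and $\nu_g\le\nu_{f_p}\le b_0$. So $z_0=\nu_g$ and $z_N=0$. By \eqref{eq:pass}, $e_r>0$ implies $\mu_{h_r}\le e_r\le b_r$.

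It suffices to delete, for each $r$, exactly $z_r$ points from the domain of $h_r$ so that the restriction omits exactly $z_{r-1}$ values, and so that its classes match, in number and size, the sets replacing the slots in move $r$. The domain and the range of the restriction are then copies of the positions after and before that move, with complements of sizes $z_r$ and $z_{r-1}$. Permutations $\alpha_r$ identifying the two copies of each position yield a function $h_1\alpha_1h_2\cdots\alpha_{N-1}h_N$ with the kernel sequence and defect of $g$.

Fix $r$ and write $f=h_r$, $e=e_r$, $a=a_{r-1}$, $b=b_r$ and $m=m_f(\aleph_0)$. Thus $z_r=\min(a+m,b)$. If $e=\nu_g=\kappa$, then $z_r=z_{r-1}=\kappa$. Cut the blocks as in the move, cut reserve classes to size for the free slots while leaving $\kappa$ of them unused, and delete the unused ones.

Otherwise there are $\kappa$ free slots. If $b<\mu_f$, then $e=0$ and $z_{r-1}=\nu_f$. Deleting any $z_r$ points works, since by (T1) it changes no class size.

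Finally let $b\ge\mu_f$, so that $z_{r-1}=\min(a,\nu_f+b)$. Choose $k\le\min(a,b)$ with $\nu_f+k=z_{r-1}$. If $\mu_f=1$, we can and do take $k=\min(a,b)$, by (T2). Delete $k$ reserve classes, leaving $\kappa$. Match the remaining reserve classes, together with the blocks which the move deleted entirely, bijectively with the free slots, and cut each to the size required. Cut the other blocks as in the move. The classes and the number of omitted values are now correct.

Let $c\ge k$ be the number of deleted points. Then $c\le k\mu_f+e\le b$. Also $c\le a+m$: if $\mu_f$ is infinite then $m=\kappa$, and otherwise $c\le k+m_f(2)\le k+\nu_f+m$ by (T2). Hence $c\le z_r$. Suppose $c<z_r$. Then $z_r\le m$. This is clear if $\mu_f$ is infinite; otherwise $k<z_r\le b$ gives $a=k<z_r\le a+m$, and $m$ is zero or infinite. The infinite classes whose size has changed had at most $c<m$ points in total. So the remaining infinite classes still have $m$ points, and we can delete further points from them, without changing any size, until exactly $z_r$ are deleted.
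\end{proof}

\subsection{Passengers}
The \emph{load} of $f_i$ consists of its blocks of strong size and, if $\nu_g<\kappa$, of $\kappa$ dummy singletons. The dummies will mark slots to be left free. The blocks outside the load have at most $d$ points in total. If $\nu_g=\kappa$, then $d=\kappa$ and the load is empty.

A position \emph{admits} $f_i$ if $t_i'(\xi)\le T(\xi)$ for all infinite $\xi$. Moves preserve this property. In such a position, at most $T(\xi)$ members of the load have size $\ge\xi$ for finite $\xi$ as well. To see this, let $\nu_g<\kappa$, so that $T(\mu_g)=\kappa$. This settles the case of infinite $\mu_g$. If $\mu_g$ is finite, then $d=\delta$, and by (T2) all finite members of the load are singletons. By Lemma~\ref{lem:hall} the load can therefore be put on distinct slots of sufficient capacity, and slots over finite classes receive only singletons. This gives an $(i,d)$-move which changes no width of a finite class.

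\begin{lem}\label{lem:place}
Let a position admit $f_1,\dots,f_i$. Take some blocks of these functions, delete at most $d$ of their points, and assign the nonempty remainders injectively to slots. Suppose that replacing just these slots by the assigned sets gives a position, with widths $w'$. Then finitely many $(j,d)$-moves with $j\le i$ lead to widths $w\ge w'$, with $w(Y)=w'(Y)$ for finite $Y$.
\end{lem}
\begin{proof}
We treat one function $f_j$ at a time. First we arrange that two copies of its load fit on disjoint sets $U_1,U_2$ of slots. Lemma~\ref{lem:hall} gives this unless $0<t_j'(\xi)\le T(\xi)<\aleph_0$ for some infinite $\xi$. In that case $g$ has a largest class $Y^*$. Place the load so that a slot over $Y^*$ receives an infinite block; at most one exchange achieves this. After this move $w(Y^*)$ is infinite, so every $T(\xi)$ is zero or infinite, and $U_1,U_2$ exist.

Now make two moves. In the first, carry out the prescribed assignments at slots outside $U_1$ and put the rest of the load on $U_1$. In the second, carry out those at slots in $U_1$ and put the rest of the load on $U_2$. In both, delete all other blocks.
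\end{proof}

We can also \emph{place ladders}. Suppose that pairwise disjoint ladders of blocks are attached to distinct classes, a ladder to $\xi$ being attached to a class $Y$ with $|Y|\ge\xi$. Apply Lemma~\ref{lem:place} first to one member of size $\ge\cf\xi$ from each ladder, and then to all the members. This gives $w(Y)\ge\xi$ for all these classes at once.

\subsection{Making room}

\begin{lem}\label{lem:room}
A position which admits all of $f_1,\dots,f_n$, and in which finite classes have width $1$, can be reached by finitely many $(i,d)$-moves in which $1,\dots,n$ first appear in this order.
\end{lem}
\begin{proof}
By (merge) with $\vt=1$, the initial position admits $f_1$, and $t_i'(\xi)>0$ implies $t_g(\xi)>0$ for all $i$ and all infinite $\xi$. As soon as $f_i$ is admitted and all smaller indices have appeared, we make a move with its load. So suppose that $f_1,\dots,f_{i-1}$ are admitted, and let $P$ be the family of their blocks. For each of the finitely many values $\lambda$ of $t_i'$ for which
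\[
B=\{\xi\ge\aleph_0:t_i'(\xi)=\lambda>t_g(\xi)\}
\]
is nonempty, we must achieve $T(\xi)\ge\lambda$ on $B$, using only $P$.

Observe that $g$ has an infinite class of size greater than $d$. This is clear if $d=0$. If $\aleph_0\le d<\lambda$, use (merge) with $\vt=d^+$. If $\lambda\le d$, the strong sizes counted by $t_i'(\xi)$ for $\xi\in B$ exceed $d$, and $g$ has a class at least as large as one of them. Since $f_1,\dots,f_{i-1}$ are admitted, it follows that every block in $P$, weak or strong, is no larger than some class of $g$.

Let $\lambda$ be finite. Then $1\le t_g(\xi)<\lambda$ on $B$, so $g$ has a largest class $Y^*$. By (merge) with $\vt=2$, some block in $P$ has more than one point. Place it over $Y^*$ repeatedly, by Lemma~\ref{lem:place}, until $w(Y^*)\ge\lambda$.

Let $\lambda$ be infinite. By (merge), both $P$ and the kernel of $g$ have members of size $\ge\vt$ for every regular $\vt\le\lambda$. Suppose that all classes of $g$ are smaller than $\lambda$. Then $\lambda$ is singular and $P$ contains a ladder to $\lambda$. Put its members over distinct, sufficiently large classes. This gives $T(\xi)\ge\lambda$ for all $\xi<\lambda$, and hence on $B$.

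Suppose finally that $g$ has a class of size $\ge\lambda$. Let $c=1$ if $B$ is bounded by the size of a class of $g$. Otherwise $g$ has no largest class and $B$ is cofinal in $\eps_g$; then let $c=\cf\eps_g$. By (merge), $t_P(\vt)\ge c$ for all regular $\vt\le\lambda$. So either $P$ contains $c$ blocks of size $\ge\lambda$, or $\lambda$ is singular with $\ell_P(\lambda)\ge c$, and $P$ contains $c$ disjoint ladders to $\lambda$ by Lemma~\ref{lem:ladder}. Place these blocks or ladders over $c$ distinct, sufficiently large classes, chosen so that every $\xi\in B$ is at most the size of one of them. Each of these classes acquires width $\ge\lambda$.
\end{proof}

\subsection{The endgame}

\begin{lem}\label{lem:end}
There is a position with widths $w^*$, where $w^*(Y)=|Y|$ for infinite $Y$, from which one $(i,d_i)$-move for each of $i=1,\dots,n$ leads to the final position.
\end{lem}
\begin{proof}
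Let $L_i$ consist of the blocks of $f_i$ whose size $\xi$ satisfies $m_{f_i}(\xi)>d_i$. The other blocks have at most $d_i$ points in total. By (pack), if $L_i$ has a member of size $\ge\xi$, then $d_i<m_{f_i}(\xi)\le m_g(\xi)$. We claim that $L_1,\dots,L_n$ and $\kappa$ further singletons can be packed simultaneously into the classes of $g$.

Let $\xi_0>1$ be least such that $m_g(\xi_0)$ is finite. If $L_i$ has a member of size $\ge\xi_0$, then this member is finite, $d_i=0$, and $g$ has a finite class. So $\delta_i=0$, and $\nu_{f_i}>0$ by (T2). This happens for at most one $i$, and (pack) lets us pack these members into the classes of size $\ge\xi_0$. Next cut every infinite class $Y$ into $|Y|$ pieces of size $|Y|$, and regard each finite class of size $<\xi_0$ as one piece. For $\xi<\xi_0$ there are $m_g(\xi)\ge\aleph_0$ pieces of size $\ge\xi$. By Lemma~\ref{lem:hall}, all remaining sets fit into distinct pieces. This proves the claim.

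As slots over $Y$ take the members of $L_1,\dots,L_n$ packed into $Y$ and the points of $Y$ not covered by them. If $Y$ is infinite, add $|Y|$ further slots. In the $i$-th move assign each member of $L_i$ to its own slot. There are always $\kappa$ free slots, and we end in the final position.
\end{proof}

\subsection{The middle game}
By Lemmas \ref{lem:game}, \ref{lem:room} and \ref{lem:end}, it remains to raise the widths in the position of Lemma~\ref{lem:room} to $w^*$ by $(i,d)$-moves. We divide the classes of $g$ with more than one point into finitely many groups and treat them in turn by Lemma~\ref{lem:place}.

A class of strong size $\xi\notin D$ receives its own block of size $\xi$, which is possible as $s_g(\xi)\le s(\xi)$. Such a size $\xi>1$ is infinite, by (T2) and Lemma~\ref{lem:finite}. A class of size $\xi\in D$ receives its own ladder to $\xi$, by (lad), (stat) and Lemma~\ref{lem:ladder}.

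There remain the classes of weak size, so we may assume that $d$ is infinite. There are at most $d$ of them, each of size at most $d$. Put $u(\xi)=s([\xi,d])$, $v(\xi)=s_g([\xi,d])$ and $E=\{\xi\ge2:v(\xi)>u(\xi)\}$.

By Lemma~\ref{lem:hall}, those classes $Y$ with $|Y|\notin E$ can be given distinct blocks with size in $[|Y|,d]$. We cut these blocks to size $w^*(Y)$, deleting at most $d$ points.

An infinite $\xi\in E$ is singular by (cut), and $u(\vt)\ge v(\vt)\ge v(\xi)>u(\xi)$ for all regular $\vt<\xi$. As $u$ has finitely many values, there are only finitely many such $\xi$. The same inequalities show that $\ell(\xi)$ is positive, hence infinite, and at least $v(\xi)$. So the classes of size $\xi$ can be given disjoint ladders.

By the second part of (cut), $E$ has only finitely many finite members. The classes of these sizes number at most $v(2)\le u(2)$. Giving each its own block, cut to two points, raises its width by one. Boundedly many repetitions, each applied to the classes which still need it, reach $w^*$. This proves sufficiency in Theorem~\ref{thm:gen}.

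\section{Necessity of the conditions}

\subsection{Family trees}
Absorbing permutations into the factors, let $g=f_1\circ\dots\circ f_n$. In this subsection the $f_i$ are arbitrary. Put $X_n=X$ and $X_{i-1}=f_i[X_i]$, let $q_i$ be the restriction of $f_i$ to $X_i$, and let $z_i=|X\sm X_i|$. If $k_i$ classes of $f_i$ miss $X_i$, then
\[
z_{i-1}=\nu_{f_i}+k_i,\qquad k_i\cdot\mu_{f_i}\le z_i\le\delta_i,\qquad z_0=\nu_g.
\]
A class of $q_i$ is \emph{intact} if it has the same size as the class of $f_i$ containing it. At most $\delta_i$ classes of $q_i$ are not intact, and the classes of $f_i$ containing these are finite or of size at most $\delta_i$.

A class of $q_i$ \emph{belongs} to the class $Y$ of $g$ if it lies in $f_{i+1}\cdots f_n[Y]$; there is exactly one such $Y$. Let $w_i(Y)=|f_{i+1}\cdots f_n[Y]|$, so that $1=w_0(Y)\le\dots\le w_n(Y)=|Y|$. Exactly $w_{i-1}(Y)$ classes of $q_i$ belong to $Y$, and their sizes add up to $w_i(Y)$. Induction on $i$ gives the following.

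\begin{lem}\label{lem:tree}
If $\vt\in\Theta$, $i\ge1$ and $w_i(Y)\ge\vt$, then a class of size $\ge\vt$ of some $q_j$ with $j\le i$ belongs to $Y$. If $k$ is finite and $|Y|>k^n$, then a class of size $>k$ of some $q_j$ belongs to $Y$.\qed
\end{lem}

\subsection{Room for the generators}
Now let the $f_i$ be tame.

\emph{Condition} (def). By (T2), $z_i\le k_i+m_{f_i}(2)\le z_{i-1}+m_{f_i}(\aleph_0)$. Together with $\nu_{f_i}\le z_{i-1}$ this gives the first part. Let $p$ be least with $z_{p-1}=\nu_{f_p}$; this equation holds for $p=n$. For $j<p$ we have $\nu_{f_j}+k_j>\nu_{f_j}$, so $k_j>0$ and $\mu_{f_j}\le z_j$. Also $z_{j-1}\le z_j$. This is clear if $z_j$ is infinite; if it is finite, then $\mu_{f_j}$ and $\nu_{f_j}$ are finite, so $\nu_{f_j}=0$. Thus $\nu_g=z_0\le\dots\le z_{p-1}=\nu_{f_p}$, and the second part follows.

\emph{Condition} (pack). To each $Y$ with $|Y|<\mu_{f_i}$ belongs a class of $q_i$ which has lost at least $\mu_{f_i}$ points. This gives the first inequality, so Lemma~\ref{lem:finite} applies. A section of $q_{i+1}\cdots q_n$ packs the classes of $q_i$ into those of $g$. Hence $m_{q_i}\le m_g$, and the case $\delta_i=0$ is settled. If $\delta_i$ is infinite, then $m_{f_i}(\xi)\le m_{q_i}(\xi)+\delta_i$. If $0<\delta_i<\aleph_0$, then $m_{f_i}(\xi)=m_{q_i}(\xi)$ for infinite $\xi$, and $m_g(\xi)=\kappa$ for finite $\xi$.

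\emph{Condition} (merge). For every infinite strong size $\xi$ of $f_i$, the map $q_i$ has $s_{f_i}(\xi)$ intact classes of that size. So for infinite $\xi$,
\[
t_i'(\xi)\le\sum_{|Y|\ge\xi}w_{i-1}(Y).
\]
For $i=1$ the sum is $t_g(\xi)$, and the empty set works. For $i>1$ take the set of all $Y$ with $w_{i-1}(Y)\ge\vt$. It is small enough by Lemma~\ref{lem:tree}. If it has no member of size $\ge\xi$, the sum is less than $\vt$ or at most $t_g(\xi)$.

\subsection{Supplies}
\emph{Condition} (cut). By Lemma~\ref{lem:finite} we may assume that $\delta$ is infinite. By Lemma~\ref{lem:tree}, to each $Y$ with $\vt\le|Y|\le\delta$ belongs a class of some $q_j$ with size in $[\vt,\delta]$. The class of $f_j$ containing it also has size in $[\vt,\delta]$. In the same way $s_g((k^n,\delta])\le s((k,\delta])$ for finite $k$.

\emph{Condition} (lad). Let $\xi\in D$. If $\xi$ were finite, $\delta$ would be zero or infinite and $s_g(\xi)>\delta$. By (T2), only intact singletons would belong to some class of size $\xi$. Then $\xi=1$ and $s(1)=\kappa$, contradicting $\xi\in D$.

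So $\xi$ is infinite. Call a class $Y$ of size $\xi$ \emph{new} if no class of size $\xi$ belongs to it and, in case $\xi\le\delta$, all classes belonging to it are intact. If $\xi>\delta$, at most $s(\xi)<s_g(\xi)$ classes of size $\xi$ fail to be new. If $\xi\le\delta$, at most $s(\xi)+\delta<s_g(\xi)$ fail. Thus a new class exists, and there are $s_g(\xi)$ of them if that number is infinite. By Lemma~\ref{lem:tree}, $\xi$ is singular, and intact classes of sizes cofinal in $\xi$ belong to each new class. Hence $\ell(\xi)\ge\aleph_0+s_g(\xi)$.

\emph{Condition} (stat). Let $\tau=\cf\eta$ and suppose that $A=\{\xi\in D\cap\eta:\ell(\xi)<\tau\}$ is stationary. Then $\eta$ is a limit cardinal. Moreover $\eta>\delta$, since $\ell(\xi)\ge s_g(\xi)>\delta$ for all $\xi\le\delta$ in $D$. Apply Fodor's lemma along a club of order type $\tau$. We obtain an infinite $\zeta\in(\delta,\eta)$ such that $s((\zeta,\xi))<\tau$ for unboundedly many, hence for all, $\xi<\eta$. For each $\xi\in A$ above $\zeta$ choose an intact class with size in $(\zeta,\xi)$ which belongs to a new class of size $\xi$. The chosen classes are distinct. By Fodor's lemma again, $\tau$ of them have sizes bounded below $\eta$, a contradiction. This completes the proof of Theorem~\ref{thm:gen}.

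\begin{proof}[Proof of Corollary~\ref{cor:one}]
Take all $f_i$ equal to $f$. Then (def) says $\nu_g=\nu_f$. The case $i=n$ of (pack) and the case $i=1$ of (merge) imply the other cases. Finally, $n\nu_f=\nu_f$ unless $0<\nu_f<\aleph_0$. In that case all classes of $f$ and $g$ are infinite, and the value of the finite number $\delta$ is irrelevant.
\end{proof}

\section{The minimal monoids below a function}

We prove Theorem~\ref{thm:atoms}. Let $f\notin\Sy$. The members of $\gen f\sm\Sy$ are the products of permutations and $n\ge1$ copies of $f$; we call them the \emph{descendants} of $f$. When prescribing a permutation on part of $X$, we always leave $\kappa$ points unused in both domain and range, so that it can be completed.

\subsection{Inheritance}
For a descendant $g$ with $n$ factors $f$ we have
\begin{equation}\label{eq:up}
\begin{gathered}
\nu_f\le\nu_g\le n\nu_f,\qquad \mu_f\le\mu_g,\qquad m_f\le m_g,\\
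\bt_g\le n\bt_f,\qquad \min_{k<\aleph_0}t_g(k)\le n\min_{k<\aleph_0}t_f(k).
\end{gathered}
\end{equation}
The second line follows from Lemma~\ref{lem:tree}. Thus $\theta_g=\theta_f$, and $\eps_g=\eps_f$ unless both are finite and greater than $1$. Furthermore,
\begin{equation}\label{eq:down}
t_g(\xi)\ge t_f(\xi)\quad\text{if $\xi\cdot t_f(\xi)$ is infinite and $>\nu_f$, or if $t_f(\xi)\ge\theta_f$.}
\end{equation}
In the first case, $t_f(\xi)$ classes of size $\ge\xi$ of the outermost factor stay intact. In the second, fewer than $t_f(\xi)$ classes of size $<\theta_f$ cannot contain $m_f(\xi)$ points.

The property $\nu_f=\kappa<\theta_f$ passes to all descendants, and it implies $\Const\subseteq\gen f$. Indeed, if $f$ has a class of size $\kappa$, let $\alpha\in\Sy$ map $f[X]$ into it; then $f\alpha f$ is constant. Otherwise $\kappa$ is singular and the classes contain a ladder to $\kappa$. Mapping the images of its members into one class gives a descendant with a class of size $\kappa$. This proves the first assertion of the theorem.

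From now on $\nu_f<\kappa$ or $\theta_f\le\kappa$. In both cases $t_f(1)=\kappa$. Call $\xi$ \emph{persistent} for $f$ if $\xi\cdot\bt_f(\xi)>\nu_f$ or $\bt_f(\xi)\ge\theta_f$. This holds in particular if $\bt_f(\xi)=\kappa$.

\begin{lem}\label{lem:inherit}
Let $g$ be a descendant of $f$. Then $f$ satisfies {\rm(A1)--(A5)} if and only if $g$ does. If $f$ satisfies {\rm(A1)} and {\rm(A2)}, then $f$ and $g$ have the same persistent cardinals, and on these $\bt_f$ and $\bt_g$ are equal and infinite.
\end{lem}
\begin{proof}
We have seen that (A1) holds for both functions or for neither. Assume it. Then $\eps_f>\nu_f$ is equivalent to $\eps_g>\nu_g$ and makes $\eps_f$ infinite. Condition (A2) fails exactly if $0<t_f(\vt)<\aleph_0$ for some regular $\vt>\nu_f$. For regular $\vt>\nu_f$ we have $t_f(\vt)\le t_g(\vt)\le nt_f(\vt)$. So (A2) holds for both or for neither; assume it too.

If $0<\bt_f(\xi)<\aleph_0$, then $\eps_f$ is infinite and $\xi\le\eps_f\le\nu_f$, so $\xi$ is not persistent. The same holds for $g$. If $\xi$ is persistent for $f$, then \eqref{eq:down} applies to all sufficiently large $\vt\le\xi$ in $\Theta$, so $\bt_g(\xi)\ge\bt_f(\xi)$. Together with \eqref{eq:up} this gives the last assertion.

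Let $\lambda$ be infinite, with $\lambda>\nu_f$ or $\lambda\ge\theta_f$. By \eqref{eq:up} and \eqref{eq:down}, each of the statements $t_f(\vt)\ge\lambda$ (for $\vt\in\Theta$) and $\min_{\zeta<\eta}t_f(\zeta)\ge\lambda$ (for a limit cardinal $\eta$) is equivalent to the same statement about $g$. This transfers (A3)--(A5), since $t_f(2)$ is infinite under the hypothesis of (A4), and (A5) cannot fail with finite $\lambda$.
\end{proof}

\subsection{Roads of no return}
The constructions in this subsection adapt arguments from the necessity proof in \cite{MP}.

\begin{lem}\label{lem:gap}
\begin{enumerate}
\item[(a)] If $t_f(2)=\kappa$ and $t_h(\rho)=\kappa$, then some $f\alpha h$ with $\alpha\in\Sy$ has defect $\nu_f$ and no class of size less than $\rho$.
\item[(b)] If $\zeta$ is $1$ or infinite, $\rho>\zeta$, and $\aleph_0\le t_f(\rho)=t_f(\zeta^+)<\kappa$, then some $f\alpha f$ has no class with size in $(\zeta,\rho)$.
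\end{enumerate}
\end{lem}
\begin{proof}
For (a), let $\alpha$ send into every class of $f$ a point with at least $\rho$ preimages under $h$. For (b), let $A$ be the set of points with more than $\zeta$ preimages under $f$. Let $\alpha$ map $A$ into $f^{-1}[A]$ so that each class in $f^{-1}[A]$ receives a point with at least $\rho$ preimages. The other classes give rise to classes of size at most $\zeta\cdot\zeta=\zeta$.
\end{proof}

\begin{lem}\label{lem:fail}
If one of {\rm(A1)--(A5)} fails, $\gen f$ contains no minimal monoid.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:inherit} it suffices to find $h=f\alpha f$ with $f\notin\gen h$. Consider the first condition which fails.

If it is (A1), merge a largest class with another class, so that $\eps_h>\eps_f$.

If it is (A2), then $\eps_f>\nu_f$ is infinite and $0<t_f(\eps_f)<\aleph_0$. Send the image of a largest class into a smaller class. Every largest class still gives rise to a class of size $\eps_f$, so $t_h(\eps_f)>t_f(\eps_f)$. Now apply \eqref{eq:down} to $h$.

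If it is (A3), then $f$ has a singleton class. Let $\alpha f[X]$ miss it, so that $\nu_h>\nu_f$.

If it is (A4), let $\lambda=t_f(2)$, which is infinite, and let $k$ be the largest integer with $t_f(k)=\lambda$. Into each of $\lambda$ classes of size $k$ send the images of two such classes. Then $t_h(k+1)\ge\lambda>t_f(k+1)$, and \eqref{eq:down} applies to $h$.

Let it be (A5), for $\eta$ and $\lambda$. If $\lambda=\kappa$, then $\mu_f<\eta$, and Lemma~\ref{lem:gap}(a) gives $\mu_h>\mu_f$. Otherwise $\nu_f<\lambda<\kappa$. If $\eta=\aleph_0$, put $\zeta=1$; then $t_f(\zeta^+)=\lambda$ by (A4), and $\nu_f$ is zero or infinite by (A3). If $\eta>\aleph_0$, choose an infinite $\zeta<\eta$ with $t_f(\zeta^+)=\lambda$. As $s_f((\zeta,\eta))=\lambda$, some $\sigma\in(\zeta,\eta)$ satisfies $\sigma\cdot s_f(\sigma)>\nu_f$. By Lemma~\ref{lem:gap}(b), choose $h$ with no class size in $(\zeta,\sigma]$. Suppose that $f$ is a descendant of $h$. By Lemma~\ref{lem:tree}, to each class of $f$ of size $\sigma$ belongs a class which has been cut from a size above $\sigma$ to a size in $(\zeta,\sigma]$. Only a finite multiple of $\nu_f$ points is deleted in all. This contradicts the choice of $\sigma$.
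\end{proof}

\subsection{The bottom}
Assume (A1)--(A5). We claim that if $\xi\cdot\bt_f(\xi)>\nu_f$ or $\bt_f(\xi)=\kappa$, then
\begin{equation}\label{eq:max}
\text{there is a largest $\xi'$ with $\bt_f(\xi')=\bt_f(\xi)$, and $\xi'$ is $1$ or infinite.}
\end{equation}
Let $\lambda=\bt_f(\xi)$, which is infinite, and let $\eta$ be least with $\bt_f(\eta)<\lambda$. Then $\eta\in\Theta$. If $\eta$ were a limit cardinal, we would have $\min_{\zeta<\eta}t_f(\zeta)=\lambda$, using (A4) when $\eta=\aleph_0$. The class sizes would then be cofinal in $\eta$, so $\lambda\ge\eta>\xi$, contradicting (A5). Hence $\eta$ is $2$ or the successor of an infinite cardinal, as claimed.

In particular $\mu$ exists, is $1$ or infinite, and $s_f^*(\mu)=\kappa$. So $f^*$ exists, and it is tame by (A3) and the definition of $s_f^*$. By Lemma~\ref{lem:inherit} and \eqref{eq:up}, $s_g^*=s_f^*$ for every descendant $g$.

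\begin{lem}\label{lem:star}
The function $f^*$ is a descendant of $f$.
\end{lem}
\begin{proof}
We first find a tame descendant $h$ with $\mu_h=\mu$ and $\nu_h=\nu_f$. Every descendant has $\kappa$ classes, fewer than $\kappa$ of which are larger than $\mu$.

Let $\mu=1$. By (A3), $\nu_f$ is zero or infinite. If $t_f(2)\le\nu_f$, take $h=f$. Otherwise $t_f(\aleph_0)=t_f(2)$ is infinite by (A2), (A4) and (A5), and we use Lemma~\ref{lem:gap}(b) with $\zeta=1$ and $\rho=\aleph_0$.

Let $\mu$ be infinite. By Lemma~\ref{lem:gap}(a) we only need a descendant with $\kappa$ classes of size $\ge\mu$. If $f$ is not one, then $\mu$ is singular, and by Lemma~\ref{lem:ladder} the classes of $f$ contain $\kappa$ disjoint ladders to $\mu$. Send the images of $\kappa$ such ladders into distinct classes of size $\ge\cf\mu$.

Replacing $f$ by $h$, we may assume that $f$ is tame and $\mu_f=\mu$. If $\eps_f=1$, then $s_f^*=s_f$. So let $\eps=\eps_f$ be infinite. We check Corollary~\ref{cor:one} for $g=f^*$, with $n=1$, writing $\nu,\theta,\bt$ for $\nu_f,\theta_f,\bt_f$. Note that $\eps\le\theta\le\eps^+$.

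By \eqref{eq:max} and the definition of $s_f^*$, we have $t_g(\xi)\ge\bt(\xi)\ge t_f(\xi)$ for persistent $\xi$. Strong sizes of $f$ are persistent, so condition (3) of the corollary holds. If $\bt(\eps)>0$, then $g$ has a class of size $\eps$. Otherwise $\eps=\theta$ is a regular limit cardinal and all $\xi<\eps$ are persistent. In both cases $\eps_g=\eps$, and $t_f(\xi)>0$ implies $t_g(\xi)>0$. For non-persistent $\xi$ we have $t_f(\xi)\le\eps$. Hence $m_f(\xi)=\eps\cdot t_f(\xi)\le\eps\cdot t_g(\xi)=m_g(\xi)$ for all $\xi$, which gives conditions (1) and (2).

Only the finitely many sizes $\xi$ from the first line of the definition of $s_f^*$ can be strong for $g$. For each of them,
\begin{equation}\label{eq:supply}
s_f([\vt,\xi])\ge s_g(\xi)\ge\aleph_0\qquad\text{for all $\vt\le\xi$ in $\Theta$.}
\end{equation}
This gives (lad), and (stat) holds as $D$ is finite. If $\eps>\nu$, these are the only class sizes of $g$. They are $1$ or infinite, so \eqref{eq:supply} gives (cut) as well.

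Let $\eps\le\nu$ and $\vt\in\Theta$. If $\vt$ is persistent, then $\bt(\vt)\ge\eps$, so $t_g(\vt)\le\eps\cdot\bt(\vt)=t_f(\vt)$. If not, no larger cardinal is persistent, and $t_g(\vt)\le\min(1,t_f(\vt))$. This is the first part of (cut). The second part follows from (A4) if $2$ is persistent. Otherwise $g$ has no finite class with more than one point, and it follows from the first part.
\end{proof}

Every descendant $g$ of the tame function $f^*$ has defect $\nu_f$ and is a descendant of $f$. So we may take $g^*=f^*$, and Lemma~\ref{lem:star} gives $f^*\in\gen g$. Thus $\gen{f^*}$ is minimal. Applying this to all descendants $h$ of $f$, we see that the minimal monoids in $\gen f$ are exactly the $\gen{h^*}$, where $s_h^*=s_f^*$.

It remains to find the defects $\nu_h$. By \eqref{eq:up} we may assume $0<\nu_f<\aleph_0$; then $f$ has an infinite class by (A3)--(A5). The defect of $f\alpha h$ is $\nu_f$ plus the number of classes of $f$ contained in a set of $\nu_h$ points, and we may choose this set freely. If some descendant has defect at least $\nu_f+j$, where $j\ge1$, a shortest such product shows that the $j$ smallest classes have fewer than $\nu_f+j$ points. Conversely, under this condition we can pass from defect $\nu_f+j-1$ to defect $\nu_f+j$, putting any surplus points of the set into an infinite class. Together with Lemma~\ref{lem:fail} this proves Theorem~\ref{thm:atoms}.

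\section{Proofs for the countable case}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Clones minimal above $\Sy$ are essentially unary \cite{MP}, so we apply Theorem~\ref{thm:atoms} to the unary members $f\notin\Sy$ of the clone. The case $\nu_f=\kappa<\theta_f$ is that of an infinite class and infinite defect. If $\nu_f$ is infinite and all classes are finite, (A1) and (A5) force $f$ to be injective. If $\nu_f$ is finite, (A1)--(A3) force $t_f(2)=\aleph_0$, and then (A4) and (A5) force $t_f(\aleph_0)=\aleph_0$. Conversely, these two kinds of functions satisfy (A1)--(A5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
The set is analytic by its definition, and its restriction to tame $f$ is Borel by Corollary~\ref{cor:one}. The trees $R\subseteq\N^{<\N}$ with an infinite branch form a complete analytic set \cite[27.1]{Kec}. We reduce this set to ours, and may assume that $R$ has a node other than the root.

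Write $v^-$ for the parent of a node $v$. Enumerate $\N^{<\N}\times\N$ so that $(v,0)$ comes after $(v^-,0)$ and before $(v,k)$ for $k\ge1$. Choose integers $e_0=2$ and $e_j>(j+4)^2\sum_{i<j}e_i$. If $(v,k)$ is the $j$-th pair, put $y_{v,k}=e_j$. For $v\ne\emptyset$ put
\[
z_{v,k}=y_{v,k}+(-1)^k(y_{v^-,0}-y_{v,0}),\qquad
b_{v,k}=y_{v,k}+y_{v,k+1}=z_{v,k}+z_{v,k+1}.
\]
The numbers $y_{v,k}$ and $z_{v,k}$ are at least $2$, and are distinct except that $z_{v,0}=y_{v^-,0}$. Let $A_R$ be the set of all $y_{v,k}$ and $z_{v,k}$, and $B_R$ the set of all $b_{v,k}$, with $\emptyset\ne v\in R$ and $k\ge0$.

\emph{Claim 1. Suppose that $b_{v,k}$ is a sum of members of $A_R$, each used at most $n$ times. Expand both sides in terms of the $e_j$ by the formulas above. The coefficients of $e_j$ agree for all $j$ beyond a bound depending only on $n$, and for all $j$ if $n\le2$.}

Let $j$ be the largest index of disagreement. Consider the summands whose leading index exceeds $j$. At most two of them have the form $y_{u,l}$ or $z_{u,l}$ with $l\ge1$. These contribute at most two negative coefficients, so at most three have the form $y_{u,0}$. There are at most $2n(j+1)$ other summands. Thus all coefficients of the difference have absolute value at most $2n(j+1)+6$. The growth of the $e_j$ forces $2n(j+1)+6>(j+4)^2$, which proves the claim.

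\emph{Claim 2. If $R$ has an infinite branch, $A_R$ can be partitioned into pairs whose sums list $B_R$ once. Conversely, let $n\in\{1,2\}$. If $n$ copies of $A_R$ can be partitioned into groups whose sums list $B_R$ exactly $n$ times, then $R$ has an infinite branch.}

Given a branch, represent $b_{v,k}$ for $v$ on it by $z_{v,k}+z_{v,k+1}$ when $k$ is even and by $y_{v,k}+y_{v,k+1}$ when $k$ is odd. For the other $v$ do the opposite. Every member of $A_R$ is used exactly once.

For the converse, the coefficients of each member of $A_R$ add up to $1$. By Claim~1, every group therefore has two members, and comparing coefficients shows that it is one of the two pairs defining its sum. A copy of $y_{\emptyset,0}$ must be used, as $z_{v,0}$, for a copy of $b_{v,0}$ with $v$ a child of the root. Then the copies of $b_{v,0}$ do not use all copies of $y_{v,0}$. So one of these is used, as $z_{u,0}$, for a child $u$ of $v$. Continuing in this way we obtain a branch, and the claim is proved.

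For (T2), let $f$ and $g$ have infinite defect, with one class of each size in $A_R$ and in $B_R$, respectively. If $g\in\gen f$, the kernel of $g$ is a coarsening of a copy of the kernel of $f$, so $R$ has an infinite branch by Claim~2. Conversely, given a branch, let $\alpha$ send the images of each pair of classes into a class of its own, leaving infinitely many points unused. Then $f\alpha f$ has the kernel sequence and defect of $g$.

For (T1), let $f$ and $g$ be surjections with infinitely many singleton classes. Let $f$ have one further class of size $a+1$ for each $a\in A_R$, and $g$ two of size $b+1$ for each $b\in B_R$. In a product of surjections with finite classes, $|Y|-1$ is the sum of $|K|-1$ over the classes $K$ belonging to $Y$. So if $g$ is a product with $n$ factors $f$, then $n$ copies of $A_R$ are partitioned into groups whose sums list $B_R$ twice. Fix $\emptyset\ne v\in R$. For large $k$, Claim~1 allows us to compare the total coefficients of $y_{v,k}$, which gives $2n=4$. By Claim~2, $R$ has an infinite branch.

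Conversely, given a branch, consider each pair $\{a,a'\}$ from Claim~2. Let $\alpha$ send the image of the class of size $a+1$ into the class of size $a'+1$, and vice versa. Then $f\alpha f$ is a surjection with the kernel sequence of $g$.

In both cases $f$ and $g$ can be chosen to depend continuously on $R$, since the membership of a given number in $A_R$ or $B_R$ depends on at most one node.
\end{proof}

\end{document}
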